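# Diffusion with arbitrary jumps from the boundary: Jordan structure, bases and similarity to a self-adjoint operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Krejčiřík determined the multiplicities, basis properties and a metric operator for Brownian motion on an interval that restarts at one fixed point when it hits the boundary. We treat two arbitrary restart distributions. We find the complete Jordan structure, necessary and sufficient conditions for a basis of root functions and for similarity to a self-adjoint operator, and an explicit metric operator. When the two distributions coincide, similarity is equivalent to Cramér's condition. We also give a direct operator-theoretic proof that the spectrum is real.

## 1. Introduction and results

Let $\mu_0,\mu_1$ be Borel probability measures on the open interval $(0,\pi)$. Put
$$\nu_0=\delta_0-\mu_0,\qquad \nu_1=\delta_\pi-\mu_1,\qquad \ell_j(u)=\int u\,d\nu_j .$$
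In $L^2(0,\pi)$, with inner product antilinear in the first argument, define
$$Hu=-u'',\qquad \operatorname{dom}H=\{u\in W^{2,2}(0,\pi):\ell_0(u)=\ell_1(u)=0\}.$$
A *root function* is a nonzero element of some $\ker(H-\lambda)^m$. A *metric* is a bounded, nonnegative, injective operator $\Theta$ with $\Theta H\subset H^*\Theta$. Similarity always means conjugation by a bounded operator with bounded inverse.

### Previous results

- Leung, Li and Rakesh [LLR] proved that the spectrum is real, using results on zeros of Fourier transforms.
- Kolb and Krejčiřík [KK] treated $\mu_0=\mu_1=\delta_{\pi\xi}$. All eigenvalues are simple exactly when $\xi\notin\mathbb Q$. In that case the eigenfunctions are complete but not a basis, and there is an explicit metric with unbounded inverse.
- Yan and Shi [YS] proved, for general measures and coefficients, that algebraic multiplicities equal the orders of the zeros of the characteristic determinant.
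- Shkalikov [Sh] proved that root functions for regular Stieltjes boundary conditions form a Riesz basis with parentheses. That general theorem does not identify the measures for which the parentheses can be removed.
- In higher dimensions, completeness is known for square-integrable restart densities [KLPT].

The first three open problems in [KK, §8] ask whether the root functions form a basis for rational $\xi$, whether reality of the spectrum has a direct operator-theoretic proof for general measures, and what the spectrum and multiplicities are for general measures. We answer all three.

### New results

Write $\hat\sigma(k)=\int e^{-ikx}d\sigma(x)$. A probability measure $\sigma$ is *Cramér* if $\limsup_{k\to\infty}|\hat\sigma(k)|<1$. We call it *rational* if it is supported on a finite subset of $\pi\mathbb Q$. Every measure with a nonzero absolutely continuous part is Cramér, and no purely atomic measure is.

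**Theorem 1.** *Let $\mu_0=\mu_1=\mu$. Exactly one of the following holds.*

1. *$\mu$ is Cramér. Then all eigenvalues are simple, the normalised eigenfunctions form a Riesz basis, and $H$ is similar to a self-adjoint operator.*
2. *$\mu$ is rational. Then $H$ has infinitely many Jordan blocks of size two, and there is a Riesz basis of root functions.*
3. *$\mu$ is neither. Then all eigenvalues are simple, and the eigenfunctions are complete and minimal but not a Schauder basis in any order.*

*In cases 1 and 3, formula (12) below defines a metric. Its inverse is bounded in case 1 and unbounded in case 3.*

The operators of [KK] are the point masses in cases 2 and 3.

For two general measures, put $\mu=(\mu_0+\mu_1)/2$. Let $X,Y\in(0,\pi)$ be the jump lengths, so that $X$ has law $\mu_0$ and $\pi-Y$ has law $\mu_1$. Define
$$a(z)=1-\mathbb Ee^{-izX},\qquad b(z)=1-\mathbb Ee^{-izY},$$
and, for real $k$,
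$$d_0(k)=|a(k)|+|\operatorname{Re}(e^{i\pi k}b(k))|,\qquad d_1(k)=|b(k)|+|\operatorname{Re}(e^{i\pi k}a(k))|.$$
Set $d=\min(d_0,d_1)$ and $Z=\{k>0:d(k)=0\}$.

**Theorem 2 (spectrum).** *The eigenvalues, with algebraic multiplicity, are $k_n^2$, where $0=k_1<k_2\le k_3\le\cdots$ and $|k_n-n|\le1$. The multiple eigenvalues are exactly the numbers $k^2$ with $k\in Z$. Their Jordan structure is:*

| Condition on $k\in Z$ | Sizes of the Jordan blocks |
|---|---|
| exactly one of $a(k),b(k)$ vanishes | $2$ |
| $a(k)=b(k)=0$, $k\notin\mathbb Z$ | $1,1$ |
| $a(k)=b(k)=0$, $k\in\mathbb Z$ | $2,1$ |

**Theorem 3 (root functions).** *The following are equivalent.*

- (a) *There is a Schauder basis of root functions.*
- (b) *There is a Riesz basis of root functions.*
- (c) $\inf\{|k_n-k_m|:k_n\ne k_m\}>0$.
- (d) *Either $\mu$ is rational, or $\mu$ is Cramér and every sequence $t_j\ge1$ with $d(t_j)\to0$ satisfies $\operatorname{dist}(t_j,Z)\to0$. Here $\operatorname{dist}(t,\varnothing)=\infty$.*

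**Theorem 4 (similarity).** *The following are equivalent.*

- (a) *$H$ is similar to a self-adjoint operator.*
- (b) *There is a Schauder basis of eigenfunctions.*
- (c) $\inf_{n\ge1}(k_{n+1}-k_n)>0$.
- (d) $\inf_{k\ge1}d(k)>0$.

*They hold whenever both $\mu_0$ and $\mu_1$ are Cramér.*

**Theorem 5 (metric).** *If all eigenvalues are simple, then (12) defines a metric. It has a bounded inverse exactly when the conditions of Theorem 4 hold.*

Section 6 gives the operator-theoretic proof of reality.

Two parts of these statements are not claimed as new. Reality of the spectrum and bounds on the first nonzero eigenvalue go back to [LLR]. The sufficiency of separated eigenvalues for a Riesz basis is essentially Shkalikov's theorem; Section 3 proves the version we need. The new content is the Jordan classification, the necessity statements, the criteria in terms of the measures, the metric, and the argument of Section 6.

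## 2. The characteristic function

Throughout, $\iint$ denotes integration against $d\nu_0(s)\,d\nu_1(t)$. Put
$$M(z)=e^{i\pi z}a(z)b(z)=\iint e^{iz(t-s)},\qquad \Delta(z)=\frac{M(z)-M(-z)}{2i}=\iint\sin z(t-s).$$
On $\mathbb R$ we have $\Delta=\operatorname{Im}M$, and $M$ and each of its derivatives are bounded. The reflection $x\mapsto\pi-x$ interchanges $X$ and $Y$; this is what "by symmetry" means below.

The functions
$$u_z(x)=\int\sin z(x-s)\,d\nu_0(s),\qquad v_z(x)=\int\sin z(t-x)\,d\nu_1(t)$$
solve $-u''=z^2u$. They satisfy $\ell_0(u_z)=\ell_1(v_z)=0$ and $\ell_1(u_z)=\ell_0(v_z)=\Delta(z)$. Hence, if $\Delta(z)\ne0$ and $w$ is any solution of $-w''-z^2w=f$, then
$$(H-z^2)^{-1}f=w-\frac{\ell_0(w)v_z+\ell_1(w)u_z}{\Delta(z)}.\tag{1}$$
Lemma 1 shows that $\Delta\not\equiv0$, so $H$ has compact resolvent.

The determinant of $\ell_0,\ell_1$ on the fundamental system $\cos zx,\ z^{-1}\sin zx$ is $\Delta(z)/z$. We use [YS, Theorem 1.1] in the following form: *the algebraic multiplicity of $\lambda$ is its order as a zero of the entire function $\Delta(\sqrt\lambda)/\sqrt\lambda$.*

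The first lemma is a quantitative Hermite–Biehler argument.

**Lemma 1.** *The zeros of $\Delta$, with multiplicity, form a nondecreasing real sequence $(k_n)_{n\in\mathbb Z}$ with $k_{-n}=-k_n$, $|k_n-n|\le1$ and $k_1=0$. There is $c>0$ such that*
$$\Delta'\operatorname{Re}M-\Delta\operatorname{Re}M'=\operatorname{Im}(M'\overline M)\ge c|M|^2\quad\text{on }\mathbb R.\tag{2}$$
*The real translates of $\Delta$ form a normal family, and no limit of them vanishes identically. For each $\delta>0$ there is $c_\delta>0$ such that*
$$|\Delta(z)|\ge c_\delta e^{\pi|\operatorname{Im}z|}\quad\text{if }\inf_n|z-k_n|\ge\delta.\tag{3}$$

*Proof.* For $0\le r\le1$ let $a_r(z)=1-r\mathbb Ee^{-izX}$, and define $b_r,M_r,\Delta_r$ accordingly. Put $S_r(z)=M_r(z)/M_r(-z)$. For $y=\operatorname{Im}z>0$ the denominator is nonzero, and
$$|S_r(z)|\le\frac{e^{-\pi y}+\mathbb Ee^{-y(\pi-X)}}{1-\mathbb Ee^{-yX}}\cdot\frac{e^{-\pi y}+\mathbb Ee^{-y(\pi-Y)}}{1-\mathbb Ee^{-yY}}.$$
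The right side tends to $0$ as $y\to\infty$. Fix $h>0$ such that $|S_r|\le e^{-1}$ for $y\ge h$ and all $r$. Since
$$2i\Delta_r(z)=M_r(-z)(S_r(z)-1)$$
and $\Delta$ is odd, the bound (3) holds for $|y|\ge h$. Together with $|\Delta(z)|\le4e^{\pi|y|}$, this proves the assertion about translates.

If (3) failed along a sequence $z_j$ in $|y|\le h$, Hurwitz's theorem applied to a limit of $\Delta(\,\cdot+\operatorname{Re}z_j)$ would give a contradiction. So (3) holds in general.

Let $r<1$. Then $S_r$ is bounded in the closed upper half-plane and unimodular on $\mathbb R$. By the three-lines theorem,
$$|S_r(k+iy)|\le e^{-y/h}\qquad(0\le y\le h).$$
Thus $|S_r|<1$ for $y>0$, and $\Delta_r$ has only real zeros. Differentiating $\log|S_r|$ at $y=0$ gives $\operatorname{Im}(M_r'/M_r)\ge1/(2h)$ on $\mathbb R$. Multiply by $|M_r|^2$ and let $r\to1$ to obtain (2).

For $r<1$, both $a_r$ and $b_r$ have positive real part on $\mathbb R$. Hence
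$$\theta_r(k)=\pi k+\operatorname{Arg}a_r(k)+\operatorname{Arg}b_r(k)$$
is odd and satisfies $|\theta_r(k)-\pi k|<\pi$ and $\theta_r'\ge1/(2h)$. The zeros of $\Delta_r=|M_r|\sin\theta_r$ are therefore simple. They are the points $\theta_r^{-1}(n\pi)\in(n-1,n+1)$.

Let $r\to1$ along a sequence for which all these points converge. By Hurwitz's theorem, their limits $k_n$ list the zeros of $\Delta$ with multiplicity. Finally, $M(z)=O(z^2)$ and $\Delta$ is odd, so the zero at the origin has order at least three. As $k_2\ge1$, the order is exactly three and $k_1=0$. ∎

For real $k$ we have $\mathbb E|1-e^{-ikX}|^2=2\operatorname{Re}a(k)$. By Cauchy–Schwarz,
$$|a(k)|^2\le2\operatorname{Re}a(k),\qquad |a(z\pm k)-a(z)|\le e^{\pi|\operatorname{Im}z|}\sqrt{2|a(k)|}.\tag{4}$$
The same holds for $b$. In particular, every real zero of $a$ is a period of $a$.

**Lemma 2.** *For a real sequence $t_j$ the following are equivalent:*

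- (i) $d(t_j)\to0$;
- (ii) *$\Delta(t_j)\to0$ and $\Delta'(t_j)\to0$;*
- (iii) *$\Delta$ has at least two zeros, counted with multiplicity, within $o(1)$ of $t_j$.*

*Proof.* By Lemma 1 and Hurwitz's theorem, both (ii) and (iii) say that every subsequential limit of $\Delta(t_j+\cdot)$ has a multiple zero at $0$.

If $a(t_j)\to0$, then (4) gives $a'(t_j)\to a'(0)=i\mathbb EX$. Consequently
$$\Delta(t_j)\to0,\qquad\Delta'(t_j)=(\mathbb EX)\operatorname{Re}(e^{i\pi t_j}b(t_j))+o(1).$$
This and its symmetric counterpart prove (i)⇒(ii).

Conversely, (ii) and (2) give $a(t_j)b(t_j)\to0$. Split the sequence according to which factor has smaller modulus. The same two formulas then give (i). ∎

**Proof of Theorem 2.** The first assertion follows from Lemma 1. Lemma 2 for constant sequences shows that the multiple positive zeros of $\Delta$ are exactly the points of $Z$. The geometric multiplicity of $k^2>0$ is two precisely when $e^{\pm ikx}\in\operatorname{dom}H$, that is, when $a(k)=b(k)=0$.

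Suppose $a(k)=0$, and write $M(k+s)=s\,m_k(s)$. Dividing (2) by $s^2$ gives
$$\operatorname{Im}(m_k'\overline{m_k})\ge c|m_k|^2\quad\text{on }\mathbb R,\qquad m_k(0)=i(\mathbb EX)e^{i\pi k}b(k).\tag{5}$$
If $b(k)\ne0$, then $\operatorname{Im}m_k$ has at most a simple zero at $0$. So $\Delta$ has a zero of order at most two at $k$. With symmetry, this gives the first row of the table.

If $a(k)=b(k)=0$, then
$$\Delta(k+s)=-(\mathbb EX)(\mathbb EY)\sin(\pi k)\,s^2+O(s^3).$$
The order is two for $k\notin\mathbb Z$ and at least three for $k\in\mathbb Z$. It cannot exceed three, since $|k_n-n|\le1$. ∎

All three rows occur. For the first two, take $k=5/2$, $X=4\pi/5$, and $Y=2\pi/5$ or $Y=4\pi/5$ respectively. For the third, take $X=Y=\pi/2$. Then $k_3=k_4=k_5=4$, so the bound $|k_n-n|\le1$ is attained on both sides.

**Lemma 3.**

- (i) *For a probability measure $\sigma$ on $(0,\pi)$, the following are equivalent: $\sigma$ is not Cramér; $\sup_{k\ge1}|\hat\sigma(k)|=1$; and $\hat\sigma(N_j)\to1$ for some positive even integers $N_j$.*
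- (ii) *$\mu$ is not Cramér if and only if $\inf_{k\ge1}(|a(k)|+|b(k)|)=0$. In that case there are positive even integers $N_j$ such that $\Delta$ has three zeros, counted with multiplicity, within $o(1)$ of $N_j$.*
- (iii) *$H$ has a triple eigenvalue if and only if $\mu$ is rational. In that case $\Delta$ is periodic and there are infinitely many triple eigenvalues.*

*Proof.* (i) The first condition implies the second. The third implies the first: either $N_j$ is unbounded, or $\hat\sigma(N)=1$ for some $N>0$ and hence for all its multiples.

Assume the second condition and fix an integer $T\ge3$. Since
$$\min_{|\omega|=1}\int|e^{-ikx}-\omega|^2d\sigma=2-2|\hat\sigma(k)|,$$
there are $k\ge1$ and $|\omega|=1$ with $\int|e^{-ikx}-\omega|\,d\sigma\le T^{-3}$. Dirichlet's simultaneous approximation theorem gives an integer $1\le m\le T^2$ and an even integer $N$ with
$$|\omega^m-1|\le2\pi/T,\qquad|mk-N|\le2/T.$$
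Then $N>0$ and
$$|\hat\sigma(N)-1|\le|\hat\sigma(N)-\hat\sigma(mk)|+|\hat\sigma(mk)-\omega^m|+|\omega^m-1|\le\frac{4\pi+1}{T}.$$

(ii) For even $N$ we have $2(1-\hat\mu(N))=a(N)+\overline{b(N)}$. So by (4), along even integers,
$$\hat\mu(N_j)\to1\iff a(N_j)\to0\text{ and }b(N_j)\to0.\tag{6}$$
With (i), this shows that the infimum vanishes if $\mu$ is not Cramér.

Conversely, suppose the infimum vanishes. Apply (i) to the average $\sigma$ of the laws of $X$ and $Y$, for which $2(1-\hat\sigma)=a+b$. By (4) we obtain positive even $N_j$ with $a(N_j),b(N_j)\to0$. So $\mu$ is not Cramér.

For these $N_j$, (4) gives $\Delta(N_j+\cdot)\to\Delta$ locally uniformly. The limit has a triple zero at $0$, so Hurwitz's theorem gives the three zeros.

(iii) By Theorem 2, a triple eigenvalue exists exactly when $a(N)=b(N)=0$ for a positive integer $N$. Doubling $N$, we may take it even. By (6), the condition then becomes $\hat\mu(N)=1$, which holds for some such $N$ exactly when $\mu$ is rational. This $N$ is a period of $\Delta$. ∎

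## 3. Unconditional expansion in groups of at most three

Let $P_\lambda$ be the Riesz projection of an eigenvalue $\lambda$. Fix $0<\delta\le1/3$. Divide $(k_n)_{n\ge1}$ into clusters by cutting at every gap of length at least $\delta$. Since $k_{n+3}-k_n\ge1$, each cluster has at most three members, counted with multiplicity. The first cluster is $\{0\}$. Let $\Pi_j$ be the Riesz projection of the $j$-th cluster.

**Proposition 4** (cf. [Sh]). *For every $f\in L^2(0,\pi)$, the series $\sum_j\Pi_jf$ converges unconditionally to $f$, and*
$$C^{-1}\|f\|^2\le\sum_j\|\Pi_jf\|^2\le C\|f\|^2,$$
*with $C$ independent of $f$.*

*Proof.* For $\Phi(z)=\int_{-\pi}^{\pi}e^{izy}\varphi(y)\,dy$ we have
$$\sum_{n\in\mathbb Z}\sup_{|z-n|\le2}|\Phi(z)|^2\le2\pi e^{4\pi}\|\varphi\|^2.\tag{7}$$
To see this, expand $\Phi$ in its Taylor series at $n$. Then use Minkowski's inequality and Parseval's bound $\sum_n|\Phi^{(m)}(n)|^2\le2\pi\,\pi^{2m}\|\varphi\|^2$.

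For $j\ge2$, let $\Gamma_j$ be the boundary of the complex $\delta/2$-neighbourhood of the convex hull of the $j$-th cluster. These contours have uniformly bounded length, lie in $\operatorname{Re}z>0$, and have distance at least $\delta/2$ from all zeros of $\Delta$. Each lies in $|z-n|\le2$, where $n$ is the first index of its cluster.

In (1) take
$$w_z(x)=-z^{-1}\int_0^x\sin(zy)f(x-y)\,dy,$$
which is entire in $z$. Then
$$(g,\Pi_jf)=\frac1{\pi i}\oint_{\Gamma_j}\frac{z\ell_0(w_z)\,(g,v_z)+z\ell_1(w_z)\,(g,u_z)}{\Delta(z)}\,dz.$$
By Fubini and Minkowski, $z\ell_0(w_z)$ and $z\ell_1(w_z)$ have the form $\Phi$ with $\|\varphi\|\le2\|f\|$. Likewise $(g,u_z)$ and $(g,v_z)$ have that form with $\|\varphi\|\le2\|g\|$. Thus (3), (7) and Cauchy–Schwarz give
$$\sum_j|(g,\Pi_jf)|\le C\|f\|\|g\|.$$

For a finite set $S$ and signs $\varepsilon_j$, the operator $\sum_{j\in S}\varepsilon_j\Pi_j$ therefore has norm at most $C$. Its square is $\sum_{j\in S}\Pi_j$. Averaging over the signs gives
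$$C^{-2}\Big\|\sum_{j\in S}\Pi_jf\Big\|^2\le\sum_{j\in S}\|\Pi_jf\|^2\le C^2\|f\|^2.$$
Hence the series converges unconditionally. It remains to show that $f_0=f-\sum_j\Pi_jf$ vanishes.

All $P_\lambda f_0$ vanish, so $(H-\lambda)^{-1}f_0$ is entire in $\lambda$. For $\operatorname{Im}z\ge0$, use (1) with
$$w(x)=\frac{i}{2z}\int_0^\pi e^{iz|x-y|}f_0(y)\,dy.$$
Here $\|w\|_\infty\le C\|f_0\|/|z|$ and $\|u_z\|_\infty,\|v_z\|_\infty\le2e^{\pi\operatorname{Im}z}$. By (3), $(H-z^2)^{-1}f_0=O(1/|z|)$ on the circles centred at $0$ that pass midway between consecutive clusters. The maximum principle gives $f_0=0$. ∎

## 4. Proofs of the basis theorems

### Proof of Theorem 3

**(c)⇒(b)⇒(a).** Choose $\delta$ so small that each cluster corresponds to a single eigenvalue. By Proposition 4, orthonormal bases of the root subspaces combine to a Riesz basis. Every Riesz basis is a Schauder basis.

**(a)⇒(c).** The coordinate projections of a Schauder basis are uniformly bounded, and each $P_\lambda$ is a sum of at most three of them. So there is $C$ such that
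$$\max_i\|\psi_i\|\le C\Big\|\sum_i\psi_i\Big\|\tag{8}$$
for every finite family $\psi_i\in\ker(H-\lambda_i)$ with distinct $\lambda_i$.

For $k\ge1$ and $\zeta\in\mathbb C$, put $e_{k,\zeta}(x)=\operatorname{Im}(\zeta e^{ikx})$. Then
$$\|e_{k,\zeta}\|^2\ge\Big(\frac\pi2-\frac1{2k}\Big)|\zeta|^2\ge|\zeta|^2,\qquad\|e_{k,\zeta}-e_{k',\zeta'}\|_\infty\le|\zeta-\zeta'|+\pi|\zeta||k-k'|.\tag{9}$$
The boundary conditions are real, so each positive eigenvalue $k^2$ has an eigenfunction $e_{k,\zeta}$ with $|\zeta|=1$. Also $u_k=e_{k,a(k)}$.

Suppose (c) fails. Then $\Delta$ has zeros $s_j\ne t_j$ in $[1,\infty)$ with $s_j-t_j\to0$. The map $k\mapsto u_k$ is Lipschitz from $\mathbb R$ to $L^2(0,\pi)$. So (8) and (9) give
$$|a(t_j)|\le\|u_{t_j}\|\le C\|u_{t_j}-u_{s_j}\|\to0.$$
By symmetry, $b(t_j)\to0$.

By Lemma 3(ii), there are three zeros within $o(1)$ of suitable even integers $N_j\ge2$. They do not all coincide, since otherwise $\Delta$ would be periodic by Lemma 3(iii) and (c) would hold. After passing to a subsequence, one of two cases holds for all $j$.

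*Case 1: the three zeros $t_{j,1},t_{j,2},t_{j,3}$ are distinct.* Choose eigenfunctions $e_{t_{j,i},\zeta_{j,i}}$ with $|\zeta_{j,i}|=1$. Three complex numbers are linearly dependent over $\mathbb R$. So there are real $c_{j,i}$ with $\max_i|c_{j,i}|=1$ and $\sum_ic_{j,i}\zeta_{j,i}=0$. By (9),
$$\sum_ic_{j,i}\,e_{t_{j,i},\zeta_{j,i}}\to0,$$
while one summand has norm at least $1$. This contradicts (8).

*Case 2: there is a double zero $t_j'$ and a simple zero $s_j'$.* By Theorem 2 and symmetry, we may assume $d_0(t_j')=0$. Then $e_{t_j',i}=\cos(t_j'x)$ is an eigenfunction, because
$$\ell_0(\cos kx)=\operatorname{Re}a(k),\qquad\ell_1(\cos kx)=\operatorname{Re}(e^{i\pi k}b(k)).$$
Since $t_j'$ is a period of $a$,
$$\zeta_j:=\frac{a(s_j')}{(s_j'-t_j')\mathbb EX}=\frac{a(s_j'-t_j')}{(s_j'-t_j')\mathbb EX}\to i.$$
The function $e_{s_j',\zeta_j}$ is a multiple of $u_{s_j'}$, so it is an eigenfunction for $(s_j')^2$. By (9), $e_{s_j',\zeta_j}-e_{t_j',i}\to0$. This again contradicts (8).

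**(c)⇒(d).** If $\mu$ is not Cramér, the three zeros in Lemma 3(ii) eventually coincide. Then $\mu$ is rational by Lemma 3(iii). If $t_j\ge1$ and $d(t_j)\to0$, the two zeros in Lemma 2(iii) eventually coincide. Hence $\operatorname{dist}(t_j,Z)\to0$.

**(d)⇒(c).** If $\mu$ is rational, then $\Delta$ is periodic and (c) holds.

Assume the other alternative. Suppose that $s_j\ne t_j$ are zeros in $[1,\infty)$ with $s_j-t_j\to0$. By Lemma 2 and (d), there is a point of $Z$ within $o(1)$ of both. It differs from at least one of them. After relabelling, passing to a subsequence and using symmetry, we may thus assume $d_0(t_j)=0$.

Write $m_j=m_{t_j}$ as in (5). Since $m_j(s)=\int_0^1M'(t_j+\tau s)\,d\tau$, the functions $m_j''$ are uniformly bounded on $\mathbb R$. The function $\operatorname{Im}m_j$ vanishes at $0$ and at $s_j-t_j$. By Rolle's theorem, $\operatorname{Im}m_j'(0)\to0$.

As $m_j(0)$ is real, (5) gives $c|m_j(0)|\le|\operatorname{Im}m_j'(0)|$. Hence $b(t_j)\to0$, while $a(t_j)=0$. By Lemma 3(ii), $\mu$ is not Cramér, a contradiction. ∎

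### Proof of Theorem 4

The equivalence (c)⇔(d) follows from Lemma 2 and $k_2\ge1$. The implication (a)⇒(b) follows from the spectral theorem and compactness of the resolvent.

Assume (b). Applying $P_\lambda$ to basis expansions shows that each root subspace is spanned by eigenfunctions. So the first and third rows of the table in Theorem 2 do not occur. By Lemma 3(iii), $\mu$ is not rational. By Theorem 3, $\mu$ is then Cramér, so Lemma 3(ii) excludes the second row too. All eigenvalues are therefore simple, and Theorem 3(c) gives (c).

Assume (c). Theorem 3 gives a Riesz basis of eigenfunctions. An isomorphism taking it to an orthonormal basis turns $(H+1)^{-1}$ into a real diagonal operator. This proves (a).

Finally, if both measures are Cramér, Lemma 3(i) gives
$$\inf_{k\ge1}d(k)\ge1-\max_j\sup_{k\ge1}|\hat\mu_j(k)|>0.\qquad∎$$

### Proof of Theorem 1

A rational measure is not Cramér, so the cases are exclusive. Case 1 follows from Theorems 3 and 4. Case 2 follows from Theorems 2 and 3 and Lemma 3(iii).

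For case 3, suppose $d_0(k)=0$ for some $k>0$. Then $\hat\mu(k)=1$ and
$$0=\operatorname{Re}(e^{i\pi k}b(k))=\cos\pi k-\int\cos kx\,d\mu=\cos\pi k-1.$$
So $k$ is an even integer and $\mu$ is rational, which is excluded. The same holds for $d_1$ by symmetry. Thus all eigenvalues are simple.

The eigenfunctions are complete by Proposition 4, and minimal because each $P_\lambda$ is bounded. They are not a basis by Theorem 3. The assertions about the metric follow from Theorem 5, proved below. ∎

**The first question of [KK].** At a triple eigenvalue $k^2$, the root functions chosen in [KK] are multiples of
$$\sin ky,\qquad\cos ky,\qquad\cos ky+2ky\sin ky,\qquad y=x-\pi/2.$$
They are linearly independent, and after normalisation their Gram matrix tends to the identity as $k\to\infty$. By Proposition 4, that particular system, once normalised, is a Riesz basis for every rational $\xi$.

**An example with unequal measures.** Let $\mu_0=\delta_{\pi\xi}$ and let $\mu_1$ be uniform. Then $\inf_{k\ge1}d_1(k)>0$ and
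$$d_0(k)=|1-e^{-i\pi\xi k}|+\Big|\cos\pi k-\frac{\sin\pi k}{\pi k}\Big|.$$
The second term has no positive rational zero, because $\pi$ is transcendental. Also, $\liminf_{k\to\infty}d_0(k)=0$ exactly when $1/2$ lies in the closure of $(2/\xi)\mathbb Z$ modulo $1$. So $H$ is similar to a self-adjoint operator if and only if $\xi=p/q$ in lowest terms with $4\nmid p$.

## 5. The metric

We use the method of images, in the spirit of [BM].

**Lemma 5.** *Every $f\in L^2(0,\pi)$ has a unique extension $F=\mathcal Ef\in L^2_{\rm loc}(\mathbb R)$ for which both functions*
$$\tau\mapsto\int F(s+\tau)\,d\nu_j(s),\qquad j=0,1,\tag{10}$$
*are odd. The map $\mathcal E$ is bounded into $L^2(-T,T)$ for every $T$. If $u\in\operatorname{dom}H$, then $\mathcal Eu\in W^{2,2}_{\rm loc}(\mathbb R)$ and $\mathcal EHu=-(\mathcal Eu)''$.*

*Proof.* Put $p_0(\tau)=F(-\tau)$ and $p_1(\tau)=F(\pi+\tau)$ for $\tau>0$. Extend $p_0,p_1,f$ by zero, and let
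$$g_j(\tau)=-\int\big(f(s+\tau)+f(s-\tau)\big)\,d\nu_j(s).$$
Oddness is equivalent to the following system for $\tau>0$:
$$\begin{aligned}
p_0(\tau)&=g_0(\tau)+\mathbb Ep_0(\tau-X)+\mathbb Ep_1(\tau-\pi+X)-p_1(\tau-\pi),\\
p_1(\tau)&=g_1(\tau)+\mathbb Ep_1(\tau-Y)+\mathbb Ep_0(\tau-\pi+Y)-p_0(\tau-\pi).
\end{aligned}\tag{11}$$
Write it as $p=g+Dp$. All delays in $D$ are strictly positive. By dominated convergence, the norm of $D$ on $L^2(\mathbb R_+,e^{-2\gamma\tau}d\tau)^2$ tends to $0$ as $\gamma\to\infty$. Thus $p=\sum_{n\ge0}D^ng$ is a solution that depends boundedly on $f$. The same contraction estimate on each interval $(0,T)$ gives uniqueness.

For $u\in\operatorname{dom}H$, let $U$ be the solution of $-U''=\mathcal EHu$ on $\mathbb R$ that extends $u$. The even part of $\tau\mapsto\int U(s+\tau)\,d\nu_j(s)$ has zero second derivative and equals $\ell_j(u)=0$ at $\tau=0$. So it vanishes, and $U=\mathcal Eu$. ∎

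For $s,t\in[0,\pi]$, let $J_{s,t}$ be the signed reflection of the interval between $s$ and $t$:
$$(J_{s,t}f)(x)=\operatorname{sgn}(t-s)\,\mathbf 1_{[\min(s,t),\max(s,t)]}(x)\,f(s+t-x).$$
It is a self-adjoint contraction. Define bounded operators on $L^2(0,\pi)$ by
$$J=\iint J_{s,t},\qquad(Lf)(x)=\frac12\iint(t-s)\big[\mathcal Ef(x+t-s)+\mathcal Ef(x-t+s)\big].$$
The operator $J$ is a Bezoutian of the two boundary functionals; similar expressions occur in Dimovski's convolutional calculus [D]. Put
$$\phi(x)=(\mathbb EY)\,\mathbb E\min(x,X)-(\mathbb EX)\,\mathbb E(x-\pi+Y)_+ .$$
The metric is
$$\boxed{\ \Theta=\phi\,(\phi,\cdot)-JL.\ }\tag{12}$$
It is built from the two measures alone, with no spectral data. If they are compactly supported in $(0,\pi)$, only finitely many terms of $\sum D^ng$ contribute to $L$.

**Proof of Theorem 5.** Take eigenfunctions $\psi_1=1$ and $\psi_n=\sin(k_nx+\alpha_n)$ for $n\ge2$, with $\alpha_n$ real. Their span is dense by Proposition 4. We compute the matrix of $\Theta$ on this system.

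*The rank-one term.* Integration by parts gives
$$(\phi,u'')=(\mathbb EY)\ell_0(u)+(\mathbb EX)\ell_1(u),\qquad u\in W^{2,2}(0,\pi).$$
So $(\phi,\psi_n)=0$ for $n\ge2$. The function $\phi$ is concave, vanishes at both endpoints, and has $\phi'(0+)=\mathbb EY>0$. Hence $(\phi,1)>0$.

*The operator $L$.* By Lemma 5, $\mathcal E\psi_n$ solves $-u''=k_n^2u$ on all of $\mathbb R$. Therefore
$$L\psi_n=\Big(\iint(t-s)\cos k_n(t-s)\Big)\psi_n=\Delta'(k_n)\psi_n.$$
In particular $L\psi_1=0$.

*The operator $J$.* For real $u,v\in W^{2,2}(0,\pi)$,
$$\int_s^t\big[u''(x)v(s+t-x)-u(x)v''(s+t-x)\big]dx=u'(t)v(s)+u(t)v'(s)-u'(s)v(t)-u(s)v'(t).$$
If $u,v\in\operatorname{dom}H$, then $\iint$ annihilates each term on the right. Hence $(\psi_m,J\psi_n)=0$ for $m\ne n$.

For $\psi=\psi_n$ and $k=k_n$ with $n\ge2$, direct integration gives
$$\int_s^t\psi(x)\psi(s+t-x)\,dx=\frac{\sin k(t-s)}{2k}-\frac{t-s}{2}\cos k(t-s)+(t-s)\psi(s)\psi(t).$$
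Under $\iint$, the first term gives $\Delta(k)/(2k)=0$, and the last vanishes by the boundary conditions. Thus $(\psi_n,J\psi_n)=-\Delta'(k_n)/2$.

*Conclusion.* We have shown that
$$(\psi_m,\Theta\psi_n)=\gamma_n\delta_{mn},\qquad\gamma_1=(\phi,1)^2,\qquad\gamma_n=\tfrac12\Delta'(k_n)^2\quad(n\ge2).\tag{13}$$
All $\gamma_n$ are positive, because the eigenvalues are simple. By density, $\Theta$ is self-adjoint and
$$(f,\Theta f)\ge\gamma_n\,\|P_{k_n^2}f\|^2/\|\psi_n\|^2\qquad\text{for all }f\text{ and }n.$$
So $\Theta$ is nonnegative, and it is injective by Proposition 4. With $R=(H+1)^{-1}$, (13) also gives $\Theta R=R^*\Theta$. This is the relation $\Theta H\subset H^*\Theta$.

If $\Theta^{-1}$ is bounded, then $\Theta^{1/2}R\Theta^{-1/2}$ is self-adjoint, so Theorem 4(a) holds. Conversely, under the conditions of Theorem 4, $(\psi_n)$ is a Riesz basis and Lemma 2 gives $\inf_n\gamma_n>0$. By (13), $\Theta$ is then bounded below. ∎

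## 6. A direct operator-theoretic proof that the spectrum is real

This section uses only Lemma 5 and the definition of $M$. It needs no information about the zeros of $\Delta$. The construction is a continuous analogue of the classical Schur–Cohn form.

On $L^2(\mathbb R)$, define the contractions $AG=\mathbb EG(\cdot-X)$ and $BG=\mathbb EG(\cdot-Y)$. The operator $K=(1-A)(1-B)$ is convolution with a real measure carried by $[0,2\pi)$, with a unit atom at $0$. In particular $K$ is normal. Normality shows that the following two expressions agree:
$$\begin{aligned}
Q(G_1,G_2)&=\int_{-\infty}^{\pi}\overline{KG_1}\,KG_2-\int_{-\infty}^{-\pi}\overline{K^*G_1}\,K^*G_2\\
&=\int_{-\pi}^{\infty}\overline{K^*G_1}\,K^*G_2-\int_{\pi}^{\infty}\overline{KG_1}\,KG_2 .
\end{aligned}$$
The first does not depend on the values of $G_1,G_2$ on $(\pi,\infty)$. The second does not depend on their values on $(-\infty,-\pi)$. So $Q$ is a bounded Hermitian form on $L^2(-\pi,\pi)$, and we apply it to functions in $L^2_{\rm loc}(\mathbb R)$ by restriction.

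**Theorem 6.** *For arbitrary $\mu_0,\mu_1$, the form $q(f,g)=Q(\mathcal Ef,\mathcal Eg)$ is bounded and nonnegative, and*
$$q(u,Hv)=Q\big((\mathcal Eu)',(\mathcal Ev)'\big),\qquad u,v\in\operatorname{dom}H.\tag{14}$$
*Thus $H$ is symmetric and nonnegative with respect to $q$. An eigenfunction with $q(\psi,\psi)=0$ also has a nonnegative eigenvalue. Consequently every eigenvalue of $H$ lies in $[0,\infty)$.*

*Proof.* *Positivity.* For $r<1$, let $K_r=(1-rA)(1-rB)$, with corresponding form $Q_r$. By Neumann series, $K_r^*$ maps the subspace $L^2(-\infty,-\pi)$ onto itself. We can therefore change any $G$ on $(-\infty,-\pi)$ so that $K_r^*G=0$ there. This leaves $Q_r(G,G)$ unchanged, and the first expression then shows $Q_r(G,G)\ge0$. Letting $r\to1$ gives $Q\ge0$. Boundedness of $q$ follows from Lemma 5.

*Symmetry.* For $G_1,G_2\in W^{1,2}_{\rm loc}(\mathbb R)$, cut off outside a neighbourhood of $[-\pi,\pi]$ and integrate by parts. This gives
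$$Q(G_1',G_2)+Q(G_1,G_2')=\overline{KG_1(\pi)}\,KG_2(\pi)-\overline{K^*G_1(-\pi)}\,K^*G_2(-\pi).\tag{15}$$
Let $U=\mathcal Eu$ with $u\in\operatorname{dom}H$. Using the oddness in (10), first for $\nu_1$ and then for $\nu_0$,
$$KU(\tau+\pi)=\iint U(t+\tau-s)=-\iint U(t-\tau+s)=\iint U(s+\tau-t)=K^*U(\tau-\pi).$$
The same identity holds for $U'$ by differentiation. So the right side of (15) vanishes for $G_1=\mathcal Eu$ and $G_2=(\mathcal Ev)'$. This proves (14).

*Eigenvalues.* Let $H\psi=z^2\psi$ with $\psi\ne0$ and $z\ne0$, and put $U=\mathcal E\psi$. By (14),
$$z^2Q(U,U)=Q(U',U').$$
If $Q(U,U)>0$, then $z^2\ge0$.

Otherwise $Q(U,U)=Q(U',U')=0$. By Cauchy–Schwarz, $Q(G,\cdot)=0$ for every $G$ in the span of $U$ and $U'$. Since $-U''=z^2U$, this span contains $e^{izx}$, after changing the sign of $z$ if necessary. Taking $G_1=e^{izx}$ in (15) gives
$$\overline{M(z)}\,KG_2(\pi)=\overline{M(-z)}\,K^*G_2(-\pi)\qquad\text{for all }G_2.$$
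The functional $G_2\mapsto KG_2(\pi)$ has a unit atom at $\pi$ and none at $-\pi$. The reverse holds for $G_2\mapsto K^*G_2(-\pi)$. Hence $M(z)=M(-z)=0$.

But $M$ has no zeros in the open lower half-plane, where $|\mathbb Ee^{-izX}|<1$ and $|\mathbb Ee^{-izY}|<1$. So $z$ is real. ∎
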